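\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[ruled,vlined]{algorithm2e}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bG}{\mathbf{\Gamma}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\nrm}[1]{\|#1\|_2}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}{Remark}

\title{\bf The optimal exponent of reconstruction error\\
from adaptive binary measurements of sparse signals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In one-bit compressed sensing, each linear measurement of a signal is compared
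with a threshold, and only the outcome is kept. Baraniuk, Foucart, Needell, Plan,
and Wootters showed that adaptive thresholds recover all bounded $s$-sparse
vectors in $\R^n$ from $m$ such bits with error $e^{-cm/(s\log(n/s))}$. We remove
the logarithm from this exponent. Once $m\gtrsim s\log(en/s)$, an algorithm using
$O(mn)$ operations has error $O(e^{-cm/s})$. Accuracy $\varepsilon$ thus costs
$O(s\log(en/s)+s\log(1/\varepsilon))$ bits, which is optimal. The guarantee holds
for subgaussian matrices, extends to compressible signals and to noise of unknown
size, and survives a constant fraction of adversarial sign flips. For Gaussian
matrices, we then determine the best exponent exactly, without regard to running
time. If a fraction $\beta<1/3$ of the signs may be flipped and
$m/(s\log(en/s))\to\infty$, the optimal error is $2^{-(\cE(\beta)+o(1))m/s}$,
where $\cE$ is the Berlekamp--Zigangirov capacity of binary codes with feedback.
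Arbitrary yes/no questions about the signal would give the same exponent.
\end{abstract}

\section{Introduction}

Compressed sensing recovers an $s$-sparse vector $x\in\R^n$ from about
$s\log(en/s)$ inner products $\ip{a_i}{x}$, where the $a_i$ are the rows of a
random matrix $A\in\R^{m\times n}$ \cite{FR}. A digital device keeps finitely many
bits of each inner product, and in \emph{one-bit compressed sensing} \cite{BB} it
keeps one. Exact recovery is then impossible. The question becomes how fast the
error decreases with $m$, or with the \emph{oversampling factor}
\[
\lambda:=\frac{m}{s\log(en/s)}.
\]

\subsection{Motivation and previous work}

When the bits are $\sign\ip{a_i}{x}$, the best uniform error on the unit sphere is
of order $s/m$, up to logarithms \cite{JLBB}. This rate is now attained by
efficient algorithms \cite{MM1,CY}. Such nonadaptive methods can handle
compressible signals \cite{CM}, non-Gaussian matrices with dithering \cite{DM},
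and adversarial flips. A fraction $\beta$ of flips, however, adds a term of order
about $\beta$ to the error \cite{MM2}.

Baraniuk, Foucart, Needell, Plan, and Wootters \cite{BFNPW} obtained the much
smaller error $e^{-c\lambda}$ by adapting the thresholds. Their method halves the
error with each batch of $Cs\log(n/s)$ Gaussian measurements, so accuracy
$\varepsilon$ costs
\begin{equation}\label{eq:product}
m\asymp s\log(n/s)\cdot\log(1/\varepsilon)
\end{equation}
bits. Exponential decay is also available through noise shaping. Saab, Wang, and
Y{\i}lmaz \cite{SWY} compress Sigma-Delta output to $m$ bits and obtain an
exponent of order $m/(s\log n)$, for subgaussian matrices and with stability for
compressible signals. Huynh and Saab \cite{HS} treat structured matrices at the
price of further logarithms.

Counting arguments only force
\begin{equation}\label{eq:sum}
m\gtrsim s\log(en/s)+s\log(1/\varepsilon).
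\end{equation}
In \eqref{eq:sum} the support is paid for once, while in \eqref{eq:product} it is
paid for at every scale. One cannot close the gap by first identifying the
support, because the nonzero entries may be spread over all scales.

\subsection{Our contributions}

We attain \eqref{eq:sum} with a fast and robust algorithm. We also find the exact
constant in the exponent for large $\lambda$, at every fraction of sign flips
below the critical value $1/3$.

\subsubsection{Adaptive measurement model}

As in \cite{BFNPW}, the matrix $A$ is drawn in advance and the recorded bits are
\begin{equation}\label{eq:model}
y_i=f_i\sign(\ip{a_i}{x}-\tau_i+e_i),\qquad i=1,\dots,m,
\end{equation}
where $e\in\R^m$ is noise and $f_i=-1$ marks a flip. A \emph{scheme} computes each
threshold $\tau_i$ from $A$ and the recorded bits $y_1,\dots,y_{i-1}$, and finally
computes an estimate $\hat x$ from $A$ and $y$. It never sees the real numbers
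$\ip{a_i}{x}$, and the thresholds need not be stored. Our schemes are
deterministic given $A$. Their guarantees are uniform, so $x$, $e$, and $f$ may be
chosen by an adversary who knows $A$.

\subsubsection{Overview of our main result}

Let $H$ be the binary entropy function, in bits, and put
\[
\cE(\beta):=
\begin{cases}
1-H(\beta), & 0\le\beta\le(3-\sqrt5)/4,\\[1mm]
(1-3\beta)\log_2\frac{1+\sqrt5}{2}, & (3-\sqrt5)/4\le\beta\le1/3.
\end{cases}
\]

\begin{theorem}[Main theorem, simplified version]\label{thm:simple}
Let $A$ have independent standard normal entries, and let $e=0$. Each statement
below holds with high probability, for all $s$-sparse $x$ with $\nrm{x}\le1$.
\begin{enumerate}
\item[(a)] There are absolute constants $C,c,\beta_0>0$ such that, if
$\lambda\ge C$ and at most $\beta_0m$ signs are flipped, Algorithm~\ref{alg:fast}
uses $O(mn)$ operations and achieves
\[
\nrm{x-\hat x}\le Ce^{-cm/s}=C\Big(\frac{s}{en}\Big)^{c\lambda}.
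\]
\item[(b)] Fix $\beta<1/3$. If at most $\beta m$ signs are flipped,
Algorithm~\ref{alg:sharp} achieves
\[
\nrm{x-\hat x}\le 2^{-(\cE(\beta)-o(1))m/s}\qquad\text{as }\lambda\to\infty.
\]
No scheme, with any matrix, can replace $\cE(\beta)$ by a larger constant.
\end{enumerate}
\end{theorem}

The full statements are Theorems~\ref{thm:fast} and~\ref{thm:sharp}. Without
flips, part (b) says that the optimal error is $2^{-(1+o(1))m/s}$. To first order,
this is what bisecting each nonzero entry would give if the support were known.

\subsubsection{Robustness}

The main result of \cite{BFNPW} allows $cs\log(n/s)$ flips, a fraction of order
$1/\lambda$. Its proof allows that many in each batch, but it needs every batch to
succeed. Our schemes tolerate a fixed fraction of flips wherever they fall, and
these flips create no error floor. Table~\ref{tab} compares the guarantees.

\begin{table}[ht]
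\centering\small
\caption{Uniform guarantees with adaptive thresholds.}\label{tab}
\smallskip
\begin{tabular}{|l|c|c|c|}
\hline
 & \cite{BFNPW} & Theorem~\ref{thm:fast} & Theorem~\ref{thm:sharp}\\ \hline
Error decay & $e^{-cm/(s\log(n/s))}$ & $e^{-cm/s}$
 & $2^{-(\cE(\beta)-o(1))m/s}$\\
Sign flips & $cs\log(n/s)$ & $\beta_0m$ & $\beta m$, any $\beta<1/3$\\
Matrix & Gaussian & subgaussian & Gaussian\\
Signals & sparse & compressible & sparse\\
Noise & small in $\ell_\infty$ & any size, with outliers & none\\
Running time & polynomial & $O(mn)$ & no bound claimed\\ \hline
\end{tabular}
\end{table}

\subsubsection{Relationship to searching with lies}

Let $\mathcal M(m,E)$ be the largest number of objects among which one can be
identified by $m$ adaptive yes/no questions, when up to $E$ answers are false.
Equivalently, it is the largest size of a binary feedback code of length $m$ that
corrects $E$ errors. Berlekamp \cite{Ber} and Zigangirov \cite{Zig} proved that
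\begin{equation}\label{eq:BZ}
\lim_{m\to\infty}\frac1m\log_2\mathcal M(m,\lfloor\beta m\rfloor)=\cE(\beta),
\qquad 0\le\beta<1/3.
\end{equation}
We use only the upper bound on $\mathcal M$, which is Berlekamp's. In our problem
the unknown is a real vector, and each question is a halfspace whose direction the
scheme does not choose. Theorem~\ref{thm:simple}(b) shows that these restrictions
do not affect the rate.

\subsection{Organization}

Section~\ref{sec:fast} presents the fast scheme. Section~\ref{sec:sharp} presents
the lower bounds and the scheme with the optimal exponent. Section~\ref{sec:proofs}
contains the proofs. Section~\ref{sec:disc} discusses the origins of the
techniques and what remains open.

\subsection{Notation}

We write $\Sigma_s$ for the set of $s$-sparse vectors, where $1\le s\le n$, and
$B_2^n$ for the Euclidean unit ball. We put
$\sigma_s(x)_1:=\min_{u\in\Sigma_s}\|x-u\|_1$. The vector $v_J$ agrees with $v$ on
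$J$ and vanishes elsewhere, and $\|\cdot\|$ is the operator norm. We set
$\sign(0)=1$ and $t_+=\max\{t,0\}$. Logarithms without a base are natural. Noise
is measured by
\[
\|e\|_{\infty,\beta}:=\min\{\nu\ge0:\ |e_i|>\nu
\text{ for at most }\beta m\text{ indices }i\},
\]
which is at most $\|e\|_\infty$ and at most $\|e\|_1/(\beta m)$. We use the
standard fact that the unit sphere of $\R^k$ has a $t$-net with at most
$(1+2/t)^k$ points.

\section{Fast recovery}\label{sec:fast}

We call $A$ \emph{$\kappa$-subgaussian} if its rows are independent and, for every
$i$ and every unit vector $v$,
\[
\E\ip{a_i}{v}=0,\qquad \E\ip{a_i}{v}^2=1,\qquad
\E\exp(\ip{a_i}{v}^2/\kappa^2)\le2.
\]
These conditions force $\kappa\ge1$. Gaussian and random sign matrices are
examples. We fix the following constants, which depend only on $\kappa$ and are
not optimized:
\begin{gather*}
\Lambda=\sqrt8\,\kappa,\qquad \alpha=\frac1{16\kappa^2},\qquad p=\alpha^2,\qquad
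\eta=\frac p{16\Lambda},\qquad \chi=\alpha^2\eta^2,\\
K=\frac5\alpha,\qquad \gamma=\sqrt{1+\eta^2/K^2},\qquad
\delta=\frac{\log\gamma}{32},\qquad \beta_0=\frac{\delta\chi}{6}.
\end{gather*}
Let $k=4s\lceil1/(\delta\chi)\rceil$ and $q=C_1k$, where $C_1=C_1(\kappa)$ is a
large integer. Divide the first $qT$ indices into $T=\lfloor m/q\rfloor$
consecutive batches $I_1,\dots,I_T$ of size $q$, and ignore the other indices.

\begin{algorithm}[ht]
\DontPrintSemicolon
\KwIn{Matrix $A$; sparsity $s$; bound $R$ on $\nrm{x}$.}
\KwOut{Estimate $\hat x$.}
$w_0\gets0$, \quad $\rho_0\gets R$, \quad $\theta\gets2\Lambda^2T/k$\;
\For{$t=1,\dots,T$}{
 record $y_i$ with $\tau_i=\ip{a_i}{w_{t-1}}+\rho_{t-1}$, for $i\in I_t$\;
 $P_t\gets\{i\in I_t:y_i=1\}$, \quad $g_t\gets q^{-1}\sum_{i\in P_t}a_i$\;
 $S_t\gets\{j:\ g_{1,j}^2+\dots+g_{t,j}^2>\theta\}$\;
 \eIf{$|P_t|\ge pq$ \textup{(a loud round)}}{
  $w_t\gets w_{t-1}+\eta\rho_{t-1}(g_t)_{S_t}/\nrm{(g_t)_{S_t}}$
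  (with $0/0=0$), \quad $\rho_t\gets\gamma\rho_{t-1}$\;
 }{
  $w_t\gets w_{t-1}$, \quad $\rho_t\gets\rho_{t-1}/2$ \quad (a quiet round)\;
 }
}
\Return{\textup{the coordinatewise median of} $w_1,\dots,w_T$}
\caption{Fast quantization and recovery}\label{alg:fast}
\end{algorithm}

A batch has only $O(s)$ rows, too few to locate a support. The algorithm therefore
accumulates evidence over all batches, and it updates coordinate $j$ only once
$\sum_tg_{t,j}^2$ exceeds $\theta$. Only $O(s)$ coordinates ever pass this test.
On the other hand, a coordinate of the true support loses a total of at most
$\theta$ while it waits, at whatever scale it becomes relevant. In most rounds,
restricting $g_t$ to $S_t$ is then harmless. The scale $\rho_t$ can grow as well
as shrink, which lets the algorithm repair the remaining rounds.

The analysis uses one property of the matrix. Let $A_{t,J}$ be the submatrix with
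rows in $I_t$ and columns in $J$.

\begin{definition}[Regular matrix]\label{def:reg}
The matrix $A$ is regular if the following hold whenever $|J|\le k$.
\begin{enumerate}
\item[(i)] $\sum_{t=1}^T\|A_{t,J}\|^2\le\Lambda^2qT$.
\item[(ii)] All but at most $2\delta T$ rounds $t$ satisfy
\begin{equation}\label{eq:reg}
\|A_{t,J}\|\le\Lambda\sqrt q,\qquad
\big|\{i\in I_t:\ip{a_i}{h}\ge\alpha\nrm{h}\}\big|\ge2pq
\ \text{ whenever }\supp h\subseteq J.
\end{equation}
\end{enumerate}
\end{definition}

The exceptional rounds may depend on $J$. This is why the batches can be so small.

\begin{theorem}\label{thm:fast}
Let $A$ be $\kappa$-subgaussian, and suppose that $m\ge Cs\log(en/s)$. With
probability at least $1-2e^{-cm}$, the following holds for all $R>0$, all
$x\in RB_2^n$, all $e\in\R^m$, and all $f$ with at most $\beta_0m$ flips. The
output of Algorithm~\ref{alg:fast} satisfies
\[
\nrm{x-\hat x}\le C\Big(Re^{-cm/s}+\frac{\sigma_s(x)_1}{\sqrt s}
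+\|e\|_{\infty,\beta_0}\Big).
\]
Here $C,c>0$ depend only on $\kappa$.
\end{theorem}

\begin{remark}[Time and storage]
A round takes $O(qn)$ operations on real numbers. The quantizer reads each row
once and keeps $O(n)$ numbers. The decoder repeats the same computation from $y$
and takes the median. Neither needs to know the noise level or $\sigma_s(x)_1$.
\end{remark}

\section{Exponential decay: The exact exponent}\label{sec:sharp}

In this section $e=0$ and, by scaling, $R=1$. Let $\cD_\beta(A)$ be the infimum
over all schemes of the worst error $\nrm{x-\hat x}$, where
$x\in\Sigma_s\cap B_2^n$ and at most $\beta m$ signs are flipped. The following
lower bounds come from standard arguments. The first shows that the number of bits
in Theorem~\ref{thm:fast} is optimal up to a constant factor.

\begin{prop}\label{prop:lower}
For every matrix $A$, the number $\cD=\cD_\beta(A)$ has these properties.
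\begin{enumerate}
\item[(i)] If $\cD<1/2$, then $m\ge c\,(s\log(en/s)+s\log(1/\cD))$, with $c>0$
absolute.
\item[(ii)] For fixed $\beta<1/3$, we have
$\cD\ge\frac12\,2^{-(\cE(\beta)+o(1))m/s}$ as $m\to\infty$, uniformly in $A$, $n$,
and $s$.
\item[(iii)] If $\lfloor\beta m\rfloor\ge m/3$, then $\cD\ge1/2$.
\end{enumerate}
\end{prop}

\begin{theorem}\label{thm:sharp}
Let $0\le\beta<1/3$ and $\varepsilon>0$. Let $A$ have independent standard normal
entries, and suppose that $\lambda\ge\lambda_0$. With probability at least
$1-2e^{-cm}$,
\[
2^{-(\cE(\beta)+\varepsilon)m/s}\le\cD_\beta(A)\le
2^{-(\cE(\beta)-\varepsilon)m/s}.
\]
Here $\lambda_0,c>0$ depend only on $\beta$ and $\varepsilon$.
\end{theorem}

The scheme behind the upper bound weights each candidate signal by the number of
bits it contradicts. Two difficulties arise. First, the thresholds may keep passing
very close to $x$, so that the neighbors of $x$ receive much less weight than $x$
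itself. This can happen at only a bounded number of places, and we steer later
thresholds away from them. Second, bisecting the total weight may leave several
distant candidates. We therefore control all triples of candidates at once. When
only two clusters remain, enough measurements are left to decide between them.

\paragraph{Parameters.}
Since $\cE$ is continuous, the upper bound for $\beta=0$ follows from that for
small $\beta>0$. So assume $\beta>0$, and define $\omega$ and $\phi$ by
\[
\omega=\min\Big\{\frac{\beta}{1-\beta},\ \sqrt5-2\Big\},\qquad
\omega^\phi=\frac{1+\omega}{2}.
\]
The number $t=\omega^{1/3}$ is at most $(\sqrt5-1)/2$. Hence
$1+t^3-2t=(1-t)(1-t-t^2)\ge0$, with equality when $\omega=\sqrt5-2$. This and
direct substitution give
\begin{equation}\label{eq:phi}
0<\phi\le1/3,\qquad \cE(\beta)=(\phi-\beta)\log_2(1/\omega).
\end{equation}
For an integer $Z\ge4$, put
\[
\xi=2/Z,\qquad \zeta=1/Z^2,\qquad D=16/\zeta,\qquad b=\phi-\beta-7\xi.
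\]
Fix $Z$ so large that $b>0$ and $7\xi\log_2(1/\omega)\le\varepsilon/2$. Note that
$\zeta\le\xi/8$. Define two lengths $\ell$ and $\Delta$ by
\[
\binom ns^{-1}(\ell/2)^s=\omega^{bm},\qquad \Delta=(8ZD^4+2)\ell.
\]

\paragraph{Candidates.}
Let $X=\Sigma_s\cap2B_2^n$. Let $\mu$ be the probability measure on $X$ that picks
a uniform set of $s$ coordinates and then a uniform point in the ball of radius $2$
on those coordinates. For $u\in X$, put
\[
d_i(u)=\big|\{j\le i:\ y_j\ne\sign(\ip{a_j}{u}-\tau_j)\}\big|.
\]
A point $u\in\Sigma_s\cap B_2^n$ is \emph{alive} after step $i$ if
$d_i(u)\le\beta m$. The true signal is always alive.

\paragraph{Anchors.}
Step $j$ \emph{grazes} $u$ if $|\ip{a_j}{u}-\tau_j|\le D\ell$. We keep a list of
\emph{anchors}, initially empty, and update it after each step by the following
rule. While some point of $X$ has been grazed at least $\xi m$ times and is farther
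than $2D^2\ell$ from every anchor, add one such point to the list. At step $i$, the
threshold must avoid the open set
\[
F_i=\bigcup_{\text{anchors }z}
\big(\ip{a_i}{z}-4D^3\ell,\ \ip{a_i}{z}+4D^3\ell\big).
\]

\paragraph{Cells and triples.}
Consider the hyperplanes $\{u:\ip{a_j}{u-z}=\pm4D^3\ell\}$, for all $j\le m$ and
all current anchors $z$. Two points of $X$ lying on none of them belong to the same
\emph{cell} if none of them separates the two points. After step $i$, the weight of
a cell $\Gamma$ is $W(\Gamma)=\int_\Gamma\omega^{d_i(u)}\,d\mu(u)$.

A \emph{triple} is an ordered triple $\bG=(\Gamma_1,\Gamma_2,\Gamma_3)$ of cells,
with repetitions allowed. It is \emph{crowded} at step $i$ if
$u\mapsto\ip{a_i}{u}$ maps two of its three entries into the same connected
component of $F_i$. Each triple has a counter $\mathrm{cr}(\bG)$, initially zero,
which grows by one at every step where the triple is crowded. When a new anchor
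splits the cells, each new triple inherits the counter of the old triple containing
it. The \emph{score} of a triple is
\[
V(\bG)=\mathrm{cr}(\bG)+\sum_{l=1}^3\log_\omega W(\Gamma_l).
\]
Before step $i$, let $G^\pm_{\bG}(\tau)$ be the increase in $V(\bG)$ that threshold
$\tau$ and answer $y_i=\pm1$ would cause, before any new anchors are added. Let
$G^\pm(\tau)$ be its average over all triples, with probabilities proportional to
$e^{-\xi V(\bG)}$.

\begin{algorithm}[ht]
\DontPrintSemicolon
\KwIn{Matrix $A$; sparsity $s$; parameters $\beta$ and $\varepsilon$.}
\KwOut{Estimate $\hat x$.}
\While{\textup{there are three alive points at pairwise distances
$\ge2\Delta$ (first phase)}}{
 for the next index $i$, choose $\tau_i\notin F_i$ with
 $\min\{G^+(\tau_i),G^-(\tau_i)\}\ge3\phi$\;
 record $y_i$; update weights and counters, then anchors and cells\;
}
choose alive points $v_1,v_2$, possibly equal, with every alive point within
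$2\Delta$ of one of them\;
record each remaining $y_i$ with $\tau_i=\ip{a_i}{v_1+v_2}/2$ (second phase)\;
\Return{\textup{any point alive after step $m$}}
\caption{Quantization and recovery with the optimal exponent}\label{alg:sharp}
\end{algorithm}

The proof shows that the required thresholds exist and that the first phase ends by
step $m$. The points $v_1,v_2$ are obtained from a maximal $2\Delta$-separated set
of alive points.

\section{Proofs}\label{sec:proofs}

\subsection{The fast scheme}

\begin{lemma}\label{lem:reg}
Under the assumptions of Theorem~\ref{thm:fast}, the matrix $A$ is regular with
probability at least $1-2e^{-cm}$.
\end{lemma}

\begin{proof}
It suffices to treat sets $J$ of size $\min\{k,n\}$. Each is a union of $k/s$ sets
of size $s$, so there are at most $(en/s)^k$ of them. Fix one.

A $1/2$-net of the unit sphere of $\R^J$ gives
\[
\E\exp\big(\|A_{t,J}\|^2/(4\kappa^2)\big)\le5^k2^q\le e^q
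\]
when $C_1\ge6$. The independent variables
$Y_t=(\|A_{t,J}\|^2/(4\kappa^2q)-1)_+$ therefore satisfy $\E e^{qY_t}\le2$. By
Markov's inequality, $\sum_tY_t\le\delta T$ except with probability
$2^Te^{-\delta qT}$. This implies (i). It also implies that
$\|A_{t,J}\|>\Lambda\sqrt q$, which means $Y_t>1$, in at most $\delta T$ rounds.

Next, let $Y=\ip{a_i}{v}$ for a unit vector $v$. We have $\E Y^4\le2\kappa^4$, so
H\"older's inequality gives
\[
\E Y_+=\tfrac12\E|Y|\ge\tfrac12(\E Y^4)^{-1/2}\ge4\alpha.
\]
By Cauchy--Schwarz, $\E Y_+\le2\alpha+\PP(Y\ge2\alpha)^{1/2}$. Hence
$\PP(Y\ge2\alpha)\ge4p$.

Take a $(p/\Lambda)$-net of the unit sphere of $\R^J$. Say that round $t$ fails if
some net point $v$ has $\ip{a_i}{v}\ge2\alpha$ for fewer than $3pq$ indices
$i\in I_t$. By Hoeffding's inequality, this has probability at most
$(3\Lambda/p)^ke^{-2p^2q}\le e^{-p^2q}$ when $C_1$ is large. So more than
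$\delta T$ rounds fail with probability at most $2^Te^{-\delta p^2qT}$.

Suppose that round $t$ does not fail and that $\|A_{t,J}\|\le\Lambda\sqrt q$. Let
$h\in\R^J$ be a unit vector and let $v$ be the nearest net point. At most
$p^2q/\alpha^2=pq$ indices $i\in I_t$ have $|\ip{a_i}{h-v}|>\alpha$. Thus
\eqref{eq:reg} holds, which proves (ii) for $J$.

The total failure probability is at most $2(en/s)^k2^Te^{-\delta p^2qT}$. This is
at most $2e^{-\delta p^2qT/2}$ if first $C_1$ and then $C$ are large enough.
Finally, $qT\ge m/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fast}]
Assume that $A$ is regular. The rest of the argument is deterministic.

\medskip\noindent\emph{Step 1: reduction to a sparse signal.}
Put $\sigma=\sigma_s(x)_1/\sqrt s$. Split $x$ into blocks $x^{(1)},x^{(2)},\dots$
of $s$ entries each, in order of decreasing magnitude. Let $u=x^{(1)}+x^{(2)}$ and
$U=\supp u$. Since $\nrm{x^{(l)}}\le\|x^{(l-1)}\|_1/\sqrt s$, we have
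$\sum_{l\ge3}\nrm{x^{(l)}}\le\sigma$. Applying Definition~\ref{def:reg}(i) to each
block gives
\[
\nrm{x-u}\le\sigma,\qquad \sum_{i\le qT}\ip{a_i}{x-u}^2\le\Lambda^2m\sigma^2.
\]
We regard the bits as measurements of $u$ with noise $e_i'=e_i+\ip{a_i}{x-u}$. Set
\[
\nu=\|e\|_{\infty,\beta_0}+\frac{\Lambda\sigma}{\sqrt{\beta_0}},\qquad
N=\frac{16\nu}{\alpha p}+Re^{-\delta T}.
\]
Call an index $i\le qT$ \emph{corrupted} if $f_i=-1$ or $|e'_i|>\nu$. At most
$3\beta_0m\le\delta\chi qT$ indices are corrupted. We will prove that
$\nrm{u-\hat x}\le6KN$. This gives the theorem, since $T\ge m/(2q)$ and $q/s$
depends only on $\kappa$.

\medskip\noindent\emph{Step 2: most rounds are good.}
For any set $J$ with $|J|\le k$, we have $\nrm{(g_t)_J}\le\|A_{t,J}\|/\sqrt q$, and
hence
\[
\sum_{j\in J}\sum_{t=1}^Tg_{t,j}^2\le\Lambda^2T=\theta k/2.
\]
Thus $S_T$ cannot contain $k/2$ indices. From now on, let $J=U\cup S_T$. Then
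$|J|\le2s+k/2\le k$.

For a fixed coordinate $j$, the rounds with $j\notin S_t$ form an initial segment,
over which the $g_{t,j}^2$ sum to at most $\theta$. Therefore
\begin{equation}\label{eq:missed}
\sum_{t=1}^T\nrm{(g_t)_{U\setminus S_t}}^2\le2s\theta\le\delta\chi\Lambda^2T.
\end{equation}
Call round $t$ \emph{good} if \eqref{eq:reg} holds for $J$, at most $\chi q$ indices
of $I_t$ are corrupted, and $\nrm{(g_t)_{U\setminus S_t}}\le\sqrt\chi\,\Lambda$. By
regularity, Step 1, and \eqref{eq:missed}, at most $4\delta T$ rounds are not good.

\medskip\noindent\emph{Step 3: progress in a good round.}
Let $r_t=\nrm{u-w_t}$. Fix a good round $t$, and write
\[
h=u-w_{t-1},\qquad r=r_{t-1},\qquad \rho=\rho_{t-1},\qquad M=\max\{\rho,\alpha r\}.
\]
The vector $h$ is supported on $U\cup S_t\subseteq J$. Suppose that $M\ge\alpha N$,
so that $\nu\le pM/16$. We claim that
\begin{equation}\label{eq:progress}
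\alpha r\le2\rho\ \text{ if the round is quiet},\qquad
r_t^2\le r^2-\eta^2\rho^2\ \text{ if it is loud}.
\end{equation}
An uncorrupted index $i\in I_t$ lies in $P_t$ exactly when
$\ip{a_i}{h}+e_i'\ge\rho$. If $\alpha r>2\rho$, then $M=\alpha r\ge\rho+\nu$. By
\eqref{eq:reg}, at least $(2p-\chi)q\ge pq$ uncorrupted indices then satisfy
$\ip{a_i}{h}\ge M$. They all lie in $P_t$, so the round is loud. This proves the
first assertion.

Now suppose that the round is loud. Every uncorrupted $i\in P_t$ has
$\ip{a_i}{h}+\nu\ge\rho>0$. Moreover, at least $pq/2$ of them have
$\ip{a_i}{h}+\nu\ge M/2$. We have just seen this when $\alpha r>2\rho$. Otherwise it
follows from $\rho\ge M/2$ and $|P_t|-\chi q\ge pq/2$. The uncorrupted indices thus
contribute at least $pM/4-\nu$ to $\ip{g_t}{h}$.

By Cauchy--Schwarz and \eqref{eq:reg}, the corrupted indices contribute at least
$-\sqrt\chi\,\Lambda r$. Restricting $g_t$ to $S_t$ loses at most
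$\nrm{(g_t)_{U\setminus S_t}}\,r\le\sqrt\chi\,\Lambda r$. Since
$\sqrt\chi\,\Lambda r=p\alpha r/16\le pM/16$, we obtain
\[
\ip{(g_t)_{S_t}}{h}\ge\frac{pM}{4}-\frac{3pM}{16}=\eta\Lambda M\ge\eta\Lambda\rho.
\]
Also $\nrm{(g_t)_{S_t}}\le\Lambda$. Expanding the square gives
$r_t^2\le r^2-2\eta^2\rho^2+\eta^2\rho^2$, which proves \eqref{eq:progress}.

\medskip\noindent\emph{Step 4: a potential.}
Define the possibly negative quantity
\[
\Phi_t=\frac{r_t^2-N^2}{\rho_t}+K^2\rho_t.
\]
The number $z=(r_t^2+K^2\rho_t^2)^{1/2}$ satisfies
$z^2=N^2+\Phi_t\rho_t\le N^2+(\Phi_t)_+z/K$. Hence
\begin{equation}\label{eq:control}
\max\{r_t,K\rho_t\}\le N+(\Phi_t)_+/K.
\end{equation}
With $r=r_{t-1}$ and $\rho=\rho_{t-1}$, the update rules and the identity
$K^2\gamma^2=K^2+\eta^2$ give
\begin{align}
\Phi_t&=2\Phi_{t-1}-\tfrac32K^2\rho&&\text{in a quiet round},\label{eq:quiet}\\
\gamma\Phi_t&=\Phi_{t-1}+(r_t^2-r^2+\eta^2\rho^2)/\rho
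&&\text{in a loud round}.\label{eq:loud}
\end{align}
Put $\Psi=\max\{\Phi_{t-1},K^2N\}$. We always have $r_t\le r+\eta\rho$. By
\eqref{eq:control} and $K\ge80$, the last term of \eqref{eq:loud} is therefore at
most $2\eta r+2\eta^2\rho\le4(N+\Psi/K)\le\Psi$. So every round satisfies
\begin{equation}\label{eq:any}
\Phi_t\le2\max\{\Phi_{t-1},K^2N\}.
\end{equation}

Suppose that round $t$ is good and $\Phi_{t-1}>K^2N$. Then $r>N$ or $\rho>N$, so
\eqref{eq:progress} applies. In a loud round, \eqref{eq:loud} gives
$\gamma\Phi_t\le\Phi_{t-1}$. In a quiet round, $r\le\frac25K\rho$, so
$\Phi_{t-1}\le\frac65K^2\rho$, and \eqref{eq:quiet} gives
$\Phi_t\le\frac34\Phi_{t-1}$. Since $\gamma\le4/3$, in both cases
\begin{equation}\label{eq:good}
\Phi_t\le\Phi_{t-1}/\gamma.
\end{equation}

\medskip\noindent\emph{Step 5: the median.}
Let $\psi_t=\log\max\{1,\Phi_t/(2K^2N)\}$. Since $\Phi_0\le2K^2R$, we have
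$\psi_0\le\delta T$. By \eqref{eq:any}, no round increases $\psi$ by more than
$\log2$. A round with $\psi_t=0$ does not increase it. In a good round with
$\psi_t>0$, inequality \eqref{eq:any} forces $\Phi_{t-1}>K^2N$, and \eqref{eq:good}
gives $\psi_t\le\psi_{t-1}-\log\gamma$. As $\psi_T\ge0$, the number of such rounds
is at most
\[
\frac{\delta T+4\delta T\log2}{\log\gamma}\le\frac T8.
\]
At most $4\delta T\le T/8$ rounds are not good. So the set $\mathcal T$ of rounds
with $\psi_t=0$ has at least $3T/4$ elements. By \eqref{eq:control}, $r_t\le3KN$ for
$t\in\mathcal T$.

For each coordinate $j$, the definition of the median gives
$|w_{t,j}-u_j|\ge|\hat x_j-u_j|$ in at least $T/2$ rounds. At least $T/4$ of these
lie in $\mathcal T$. Summing over $j$,
\[
\frac T4\nrm{\hat x-u}^2\le\sum_{t\in\mathcal T}r_t^2\le T(3KN)^2.\qedhere
\]
\end{proof}

\subsection{The scheme with the optimal exponent}

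We use the parameters of Section~\ref{sec:sharp}, and put
$Q=\binom ns(2eZm/s)^s$. Recall that $m/s\ge\lambda$ and
$\log(en/s)=m/(s\lambda)$. Hence $(\log Q)/m\to0$ as $\lambda\to\infty$. Also,
\[
\ell\le2e^{m/(s\lambda)}\omega^{bm/s},\qquad b>0,\qquad
b\log_2(1/\omega)\ge\cE(\beta)-\varepsilon/2.
\]
We may therefore take $\lambda_0$ so large that
\begin{equation}\label{eq:large}
\xi m\ge2,\qquad 3Z\log Q\le\xi^2m,\qquad 2\Delta\le1,\qquad
(4D^2+4)\Delta\le2^{-(\cE(\beta)-\varepsilon)m/s}.
\end{equation}
In particular, $1/Q\ge e^{-\xi m}\ge\omega^{\xi m}$.

\begin{lemma}\label{lem:embed}
If $\lambda_0$ is large enough, the following holds with probability at least
$1-2e^{-cm}$. For all $u,u'\in\Sigma_s$, all but at most $\zeta m$ indices $i$
satisfy
\begin{equation}\label{eq:embed}
\nrm{u-u'}/D\le|\ip{a_i}{u-u'}|\le D\nrm{u-u'}.
\end{equation}
\end{lemma}

\begin{proof}
There are at most $(en/s)^{2s}$ coordinate subspaces of dimension $\min\{2s,n\}$.
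On each, the norm of $A$ exceeds $\sqrt m+\sqrt{2s}+t$ with probability at most
$e^{-t^2/2}$ \cite[Theorem 9.26]{FR}. So, except with probability $e^{-cm}$, all
these norms are at most $2\sqrt m$.

Take a $D^{-2}$-net of the unit sphere in each subspace. A net point $v$ has
$\PP(|\ip{a_i}{v}|<2/D)\le2/D=\zeta/8$. By Hoeffding's inequality and a union bound,
every net point has at most $\zeta m/2$ such indices, except with probability
$(3D^2en/s)^{2s}e^{-\zeta^2m/4}\le e^{-cm}$.

Let $h$ be a $2s$-sparse unit vector, and let $v$ be the nearest net point in a
subspace containing $h$. At most $4m/D^2$ indices have $|\ip{a_i}{h-v}|>1/D$, and at
most $4m/D^2$ have $|\ip{a_i}{h}|>D$. The lemma follows from
$\zeta/2+8/D^2\le\zeta$.
\end{proof}

From now on we assume the conclusion of Lemma~\ref{lem:embed}. We also assume that
all entries of $A$ are nonzero, which holds almost surely. Then every hyperplane
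normal to a row of $A$ has $\mu$-measure zero. The next three lemmas concern the
first phase.

\begin{lemma}[Few anchors]\label{lem:anchors}
There are always fewer than $Z$ anchors and at most $Q$ cells. If $u,u'\in X$ and
$\nrm{u-u'}\le\ell$, then $d_i(u')\le d_i(u)+2\xi m$.
\end{lemma}

\begin{proof}
If step $j$ grazes two anchors $z\ne z'$, then
$|\ip{a_j}{z-z'}|\le2D\ell<\nrm{z-z'}/D$. There are at most $\zeta m$ such steps.
Given $Z$ anchors, the number of steps grazing at least one of them would be at
least $Z\xi m-\binom Z2\zeta m>m$, which is impossible.

The cells are thus cut out by at most $2Zm$ hyperplanes. These divide each
$s$-dimensional coordinate subspace into at most
$\sum_{l\le s}\binom{2Zm}{l}\le(2eZm/s)^s$ regions. So there are at most $Q$ cells.

Once $u$ has been grazed $\lceil\xi m\rceil$ times, it lies within $2D^2\ell$ of
some anchor $z$. If a later step $j$ grazes $u$, then $\tau_j\notin F_j$ gives
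\[
|\ip{a_j}{u-z}|\ge4D^3\ell-D\ell>D\nrm{u-z}.
\]
This happens at most $\zeta m$ times. So $u$ is grazed at most $\xi m+1+\zeta m$
times in all. A step $j$ can give $u$ and $u'$ different signs only if it grazes $u$
or $|\ip{a_j}{u-u'}|>D\ell$. The number of such steps is at most
$\xi m+1+2\zeta m\le2\xi m$.
\end{proof}

Each cell is nonempty and relatively open in $X$, so it has positive weight and the
scores are finite. The cells cover $X$ up to a null set.

\begin{lemma}[Choice of threshold]\label{lem:threshold}
At each step $i$, some $\tau\notin F_i$ satisfies
$\min\{G^+(\tau),G^-(\tau)\}\ge3\phi$.
\end{lemma}

\begin{proof}
For a cell $\Gamma$, let $\pi_\Gamma(\tau)$ be the fraction of its weight carried by
$\{u:\ip{a_i}{u}<\tau\}$. This is continuous and nondecreasing in $\tau$. The answer
$\pm1$ increases $\log_\omega W(\Gamma)$ by an amount
$\iota_\Gamma^\pm(\tau)\in[0,1]$, where
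\[
\omega^{\iota_\Gamma^+}=1-(1-\omega)\pi_\Gamma,\qquad
\omega^{\iota_\Gamma^-}=1-(1-\omega)(1-\pi_\Gamma).
\]
These two numbers sum to $1+\omega=2\omega^\phi$. The inequality of arithmetic and
geometric means gives $\iota_\Gamma^++\iota_\Gamma^-\ge2\phi$. Now
\begin{equation}\label{eq:gain}
G^\pm_{\bG}(\tau)=\mathbf 1_{\{\bG\text{ is crowded at step }i\}}
+\sum_{l=1}^3\iota^\pm_{\Gamma_l}(\tau)\in[0,4].
\end{equation}
Thus $G^+$ is nondecreasing, $G^-$ is nonincreasing, both are continuous, and
$G^++G^-\ge6\phi$. The difference $G^+-G^-$ runs from $-3$ to $3$. So some $\tau^*$
has $G^+(\tau^*)=G^-(\tau^*)\ge3\phi$. If $\tau^*\notin F_i$, we are done.

Otherwise, let $(\tau',\tau'')$ be the component of $F_i$ containing $\tau^*$. Its
endpoints are not in $F_i$. By construction, the image of each cell under
$u\mapsto\ip{a_i}{u}$ lies wholly below $\tau'$, wholly inside $(\tau',\tau'')$, or
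wholly above $\tau''$. A cell below has $\iota_\Gamma^+(\tau')=1$, and a cell above
has $\iota_\Gamma^-(\tau'')=1$. Every triple is either crowded or has at least two
entries that are below or above. In both cases, \eqref{eq:gain} gives
\[
G^+_{\bG}(\tau')+G^-_{\bG}(\tau'')\ge2\ge6\phi,
\]
where we used \eqref{eq:phi}. After averaging, $G^+(\tau')\ge3\phi$ or
$G^-(\tau'')\ge3\phi$. In the first case $\tau'$ works, since
$G^-(\tau')\ge G^-(\tau^*)$. In the second case $\tau''$ works, since
$G^+(\tau'')\ge G^+(\tau^*)$.
\end{proof}

\begin{lemma}[Three distant points]\label{lem:three}
Let $u_1,u_2,u_3\in\Sigma_s\cap B_2^n$ have pairwise distances at least $\Delta$.
After any step $i\le m$ of the first phase,
\[
d_i(u_1)+d_i(u_2)+d_i(u_3)\ge3\beta m-(m-i)+2\xi m.
\]
\end{lemma}

\begin{proof}
Consider $\Xi=\sum_{\bG}e^{-\xi V(\bG)}$. Initially there is one triple, of score
zero, so $\Xi=1$. We have $e^{-\xi t}\le1-\xi t+8\xi^2$ for $t\in[0,4]$. By the
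choice of threshold, either answer therefore multiplies $\Xi$ by at most
$\exp(-3\xi\phi+8\xi^2)$. A new anchor replaces each triple by at most $Q^3$ triples
whose scores are no smaller. So after step $i$ we have
$\Xi\le Q^{3Z}\exp(-3\xi\phi i+8\xi^2m)$. By \eqref{eq:large}, every triple satisfies
\begin{equation}\label{eq:Vlow}
V(\bG)\ge3\phi i-9\xi m.
\end{equation}

The set of points of $X$ within $\ell$ of $u_l$ has measure at least
$\binom ns^{-1}(\ell/2)^s=\omega^{bm}$, because $\ell\le1$. Some cell $\Gamma_l$
contains at least a fraction $1/Q\ge\omega^{\xi m}$ of this set. By
Lemma~\ref{lem:anchors},
\begin{equation}\label{eq:Wlow}
\log_\omega W(\Gamma_l)\le bm+d_i(u_l)+3\xi m.
\end{equation}
Let $\bG=(\Gamma_1,\Gamma_2,\Gamma_3)$, and pick $u'_l\in\Gamma_l$ within $\ell$ of
$u_l$. These three points have pairwise distances at least
$\Delta-2\ell=8ZD^4\ell$. Every component of every $F_j$ is shorter than
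$8ZD^3\ell$. So at each step counted by $\mathrm{cr}(\bG)$, some pair of the $u'_l$
violates the lower bound in \eqref{eq:embed}. Hence
$\mathrm{cr}(\bG)\le3\zeta m\le\xi m$.

Combining this with \eqref{eq:Vlow} and \eqref{eq:Wlow} gives
\[
\sum_{l=1}^3d_i(u_l)\ge3\phi i-3bm-19\xi m=3\beta m-3\phi(m-i)+2\xi m.
\]
The lemma follows from $3\phi\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The lower bound follows from Proposition~\ref{prop:lower}(ii), since
$m/s\ge\lambda_0$. We prove the upper bound.

Initially, the origin and two opposite coordinate vectors are alive, and
$2\Delta\le1$. So the first phase lasts at least one step. By Lemma~\ref{lem:three}
with $i=m$, it ends after some step $i_0\le m$.

Suppose that $u_1$ and $u_2$ are alive after step $m$ and that
$\nrm{u_1-u_2}>(4D^2+4)\Delta$. After step $i_0-1$, there were three alive points at
pairwise distances at least $2\Delta$. An open ball of radius $\Delta$ contains at
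most one of them. So one of them, say $u_3$, is at distance at least $\Delta$ from
both $u_1$ and $u_2$. Since $d_{i_0}(u_3)\le\beta m+1$, Lemma~\ref{lem:three} gives
\begin{equation}\label{eq:two}
d_{i_0}(u_1)+d_{i_0}(u_2)\ge2\beta m-(m-i_0)+2\xi m-1.
\end{equation}

Both $u_1$ and $u_2$ were alive after step $i_0$. After relabeling, we have
$\nrm{u_l-v_l}\le2\Delta$ for $l=1,2$, and so $\nrm{v_1-v_2}>4D^2\Delta$. By
\eqref{eq:embed}, all but at most $3\zeta m$ indices $i$ satisfy
\[
|\ip{a_i}{u_l-v_l}|\le2D\Delta<\tfrac12|\ip{a_i}{v_1-v_2}|,\qquad l=1,2.
\]
At each such step of the second phase, the threshold lies strictly between
$\ip{a_i}{u_1}$ and $\ip{a_i}{u_2}$. The recorded bit then contradicts one of the
two points. Together with \eqref{eq:two}, this gives
\[
d_m(u_1)+d_m(u_2)\ge2\beta m+2\xi m-1-3\zeta m>2\beta m,
\]
which is impossible for two alive points. Since $x$ and $\hat x$ are both alive,
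$\nrm{x-\hat x}\le(4D^2+4)\Delta$. Now apply \eqref{eq:large}.
\end{proof}

\subsection{Lower bounds}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Consider any scheme, and let $r$ be its worst error.

(i) Suppose that $r\le1/2$. The scheme has at most $2^m$ outputs, and the balls of
radius $r$ around them cover an $s$-dimensional unit ball. Comparing volumes gives
$m\ge s\log_2(1/r)\ge s$. For $s<n$, there are at least $(n/4s)^{s/2}$ subsets of
$\{1,\dots,n\}$ of size $s$ whose pairwise intersections have fewer than $s/2$
elements \cite[Lemma 10.12]{FR}. Their normalized indicator vectors are more than
$1$ apart, so they have distinct outputs. Thus $m\ge(s/2)\log_2(n/4s)$. Together
these bounds give (i).

(ii) An $s$-dimensional unit ball contains at least $(2r)^{-s}$ points at pairwise
distances greater than $2r$. The scheme identifies any of them by $m$ yes/no
questions, despite $\lfloor\beta m\rfloor$ false answers. So
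$(2r)^{-s}\le\mathcal M(m,\lfloor\beta m\rfloor)$, and \eqref{eq:BZ} applies.

(iii) Let $E=\lfloor\beta m\rfloor$. Take as candidates the origin and two opposite
coordinate vectors, and discard a candidate once it contradicts $E+1$ bits. Let
every recorded bit agree with the majority of the remaining candidates. In a tie,
let it contradict a candidate with the fewest contradictions so far. Each bit
contradicts at most one remaining candidate, so discarding two of them takes at
least $(E+1)+(2E+1)>m$ bits. Two candidates at distance at least $1$ can therefore
produce the same $y$, and $r\ge1/2$.
\end{proof}

\section{Discussion}\label{sec:disc}

\subsection{Related work}

The closest work is \cite{BFNPW}. The measurement model is taken from there, as is
the use of batches whose thresholds are centered at the current estimate. The
noise-shaping methods of \cite{SWY,HS} use a different kind of feedback. They keep
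an analog state, but their quantizers are simpler and need not know $A$. In the
related problem of actively learning sparse halfspaces, efficient algorithms use
$s\,\mathrm{polylog}(n,1/\varepsilon)$ labels \cite{Zhang,ZSA}. We know of no
earlier scheme in our model that attains \eqref{eq:sum}, or that keeps exponential
decay under a constant fraction of arbitrarily placed flips.

Several ingredients of Algorithm~\ref{alg:fast} are classical. Its update is a
perceptron step; see \cite{YZ} for perceptrons in active learning. Expanding and
shrinking a quantizer's scale goes back to adaptive delta modulation \cite{Jay} and
appears in quantized control \cite{BL}. Coordinatewise sums of squared gradients
are the statistic of AdaGrad \cite{DHS}, where they set step sizes. Here they select
the support. Lemma~\ref{lem:reg} is a small-ball argument in the spirit of
\cite{Men}.

Algorithm~\ref{alg:sharp} descends from weighted bisection in feedback coding and in
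search with lies \cite{Hor,Ber,Zig,RMKWS}. The role of three candidates, and with it
the barrier at $1/3$, is classical \cite{Ber,SW}. One-dimensional comparison search
with a fraction of lies is studied in \cite{DGW}. Our averaging over triples is an
instance of the Hedge algorithm \cite{FS}. The new elements are the anchors and the
use of two layers of weights, one inside each cell and one over triples of cells.
They make it possible to reach the capacity although the ordering of the candidates
changes with every measurement.

\subsection{Conclusions}

With adaptive thresholds, the costs of finding the support and of refining the
entries add rather than multiply. A scheme using $O(mn)$ operations achieves this
under noise and a constant fraction of sign flips. For Gaussian matrices and large
oversampling, the optimal exponent is the capacity of binary codes with feedback.

The constants proved for the fast scheme are very small, and the scheme with the
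optimal exponent is not known to be efficient. It remains open whether the exponent
$\cE(\beta)$, or any positive exponent for $\beta$ close to $1/3$, can be reached in
polynomial time. Both schemes also rely on the feedback loop seeing the recorded
bits. Flips that occur after acquisition are not covered by our results.

\end{document}
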